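\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gam}{\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Hamiltonicity and connected supports]{Hamiltonicity via cohomology classes with connected support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flores, Kahrobaei and Koberda showed that the cup product of a right-angled Artin group detects Hamiltonian paths and cycles in the defining graph. We give a short proof of their theorem, over every field. In an arbitrary basis of the first cohomology, we restrict each class to one connected component of its support, in such a way that the result is again a basis. Any nonzero term of the new determinant then gives the required ordering of the original basis.
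\end{abstract}

\maketitle

\section{Introduction}

Let $\gam$ be a simplicial graph with vertices $1,\ldots,n$ and edge set $E(\gam)$. A \emph{Hamiltonian path} in $\gam$ is an ordering of the vertices in which each one is adjacent to the next. It is a \emph{Hamiltonian cycle} if, in addition, the last vertex is adjacent to the first. Flores, Kahrobaei and Koberda~\cite{FKK} expressed the existence of such orderings in terms of the cohomology of the right-angled Artin group
\[A(\gam)=\langle v_1,\ldots,v_n\mid v_iv_j=v_jv_i\text{ for }\{i,j\}\in E(\gam)\rangle.\]
The purpose of this note is to give a simpler proof of their result.

\subsection{Graphs versus cup products}

Throughout, $F$ is an arbitrary field,
\[V=H^1(A(\gam),F),\qquad W=H^2(A(\gam),F),\]
and $q\colon V\times V\to W$ is the cup product. Following~\cite{FKK}, call $(V,W,q)$ \emph{Hamiltonian} if every basis of $V$ can be listed as $w_1,\ldots,w_n$ with $q(w_i,w_{i+1})\neq 0$ for $1\leq i<n$. Call it \emph{cyclic Hamiltonian} if the list can always be chosen so that $q(w_n,w_1)\neq 0$ as well. The main results of~\cite{FKK} are the following.

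\begin{thm}\label{thm:path}
The triple $(V,W,q)$ is Hamiltonian if and only if $\gam$ has a Hamiltonian path.
\end{thm}

\begin{thm}\label{thm:cycle}
The triple $(V,W,q)$ is cyclic Hamiltonian if and only if $\gam$ has a Hamiltonian cycle.
\end{thm}

These theorems belong to a dictionary between properties of $\gam$ and properties of $A(\gam)$, which is surveyed in~\cite{Koberda}.

\subsection{Linear algebra}

In both theorems, the difficulty is to order an arbitrary basis. Our way of doing this makes no use of the shape of a path or a cycle. It therefore proves, at no extra cost, the following later theorem of Flores, Kahrobaei, Koberda and Le Coz~\cite[Theorem 1.1]{FKKL}.

\begin{prop}\label{prop:order}
For every basis $w_1,\ldots,w_n$ of $V$, there is a permutation $\sigma\in S_n$ such that $q(w_{\sigma(i)},w_{\sigma(j)})\neq 0$ for all $\{i,j\}\in E(\gam)$.
\end{prop}

The earlier proofs that we know of are those in~\cite{FKK} and~\cite{FKKL}, together with He and Qiao's proof of a closely related statement on $2\times 2$ minors~\cite[Section 2]{HQ}. All three follow the same plan. They construct maximal rank one blocks in the matrix of the basis, and show that overlapping blocks merge. They then use the blocks to partition the terms of the determinant, and show that the terms given by unsuitable permutations cancel.

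The proof below needs no blocks, no partition of the terms and no cancellation. We pass to a sparser basis, whose members have connected supports, and for which \emph{every} nonzero term of the determinant gives a suitable permutation. This is checked in Lemmas~\ref{lem:pieces} and~\ref{lem:connected}, each of which is a few lines long and concerns only a pair of vectors.

Those two lemmas have clear precedents. Splitting an element along the components of its support is the idea behind Servatius's centralizer theorem~\cite{Servatius}, where the components are taken in the complementary graph. The lemmas are essentially the degree one case of its analogue for Lie algebras, due to Poroshenko~\cite{Poroshenko}. Connectivity of supports also appears in Papadima and Suciu's computation of the resonance variety of $A(\gam)$~\cite[Section 5]{PS}, and a proportionality is propagated along edges in~\cite[Lemma 2.9]{FKK} and in~\cite{FKKL,HQ}. What we add is the observation that the splitting can be applied to a whole basis before the determinant is expanded into monomials. None of the results just mentioned is used in the proof.

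\section{Hamiltonian vector spaces and connected supports}

\subsection{The cup product}

We identify $V=\Hom(A(\gam),F)$ with $F^n$, writing $x(i)$ for the value of $x\in V$ on $v_i$. The only fact we need about the cup product is the following standard one.

\begin{lem}\label{lem:cup}
For $x,y\in V$, we have $q(x,y)=0$ if and only if
\begin{equation}\label{eq:edge}
x(k)y(\ell)=x(\ell)y(k)\quad\text{for every }\{k,\ell\}\in E(\gam).
\end{equation}
In particular, $q(x,x)=0$, and $q(x,y)=0$ implies $q(y,x)=0$.
\end{lem}

\begin{proof}
The Salvetti complex, which is the union of the coordinate subtori of $(S^1)^n$ indexed by the cliques of $\gam$, is a $K(A(\gam),1)$; see~\cite{Charney} or~\cite[Section 2.1]{Koberda}. Its cellular boundary maps vanish, so a class in $W$ is zero exactly when it vanishes on the $2$--torus of every edge $\{k,\ell\}$. On that torus, $q(x,y)$ evaluates to $\pm(x(k)y(\ell)-x(\ell)y(k))$.
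\end{proof}

\subsection{Reduction to Proposition~\ref{prop:order}}

Let $e_1,\ldots,e_n$ be the standard basis of $F^n$. By Lemma~\ref{lem:cup},
\begin{equation}\label{eq:standard}
q(e_i,e_j)\neq 0\quad\text{if and only if}\quad\{i,j\}\in E(\gam).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:path}, given Proposition~\ref{prop:order}]
If $(V,W,q)$ is Hamiltonian, then the standard basis can be ordered so that consecutive products are nonzero. By~\eqref{eq:standard}, this ordering is a Hamiltonian path.

Conversely, let $i_1,\ldots,i_n$ be a Hamiltonian path and let $w_1,\ldots,w_n$ be any basis of $V$. With $\sigma$ as in Proposition~\ref{prop:order}, consecutive members of the list $w_{\sigma(i_1)},\ldots,w_{\sigma(i_n)}$ have nonzero product.
\end{proof}

\subsection{Pieces and the ordering of a basis}

\begin{defin}
The \emph{support} of $w\in V$ is the subgraph of $\gam$ induced on the vertices $i$ with $w(i)\neq 0$. A \emph{piece} of $w$ is a vector that agrees with $w$ on one connected component of the support and is zero elsewhere.
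\end{defin}

Thus $w$ is the sum of its pieces, and each piece has connected support.

\begin{lem}\label{lem:pieces}
Let $x$ and $x'$ be pieces of $w$ and $w'$ respectively. If $q(w,w')=0$, then $q(x,x')=0$.
\end{lem}

\begin{proof}
If one end of an edge lies in the support of $x$, then the other end lies either in the support of $x$ or outside the support of $w$. So on any given edge, $x$ either agrees with $w$ at both ends or vanishes at both ends. The same holds for $x'$ and $w'$. Hence each equation~\eqref{eq:edge} for $x,x'$ is either the corresponding equation for $w,w'$ or the equation $0=0$.
\end{proof}

\begin{lem}\label{lem:connected}
Let $x,y\in V$ be linearly independent, with connected supports. If $x(i)y(j)\neq 0$ for some edge $\{i,j\}$, then $q(x,y)\neq 0$.
\end{lem}

\begin{proof}
Suppose that $q(x,y)=0$. Then $x(j)y(i)=x(i)y(j)\neq 0$, so $i$ lies in both supports. The vector $z=y(i)x-x(i)y$ satisfies
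\[z(i)=0,\qquad q(x,z)=q(y,z)=0.\]
If $\{k,\ell\}$ is an edge in the support of $x$ and $z(k)=0$, then $x(k)z(\ell)=x(\ell)z(k)=0$, and so $z(\ell)=0$. By connectedness, $z$ vanishes on the support of $x$. For the same reason it vanishes on the support of $y$. Being a combination of $x$ and $y$, it also vanishes everywhere else. Thus $z=0$, contrary to linear independence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Write each $w_i$ as the sum of its pieces. Since $\det(w_1,\ldots,w_n)\neq 0$ and the determinant is multilinear, we can choose a piece $x_i$ of each $w_i$ so that
\[\det(x_1,\ldots,x_n)\neq 0.\]
This determinant has a nonzero term, so there is a $\sigma\in S_n$ with $x_{\sigma(i)}(i)\neq 0$ for all $i$. If $\{i,j\}$ is an edge, then $q(x_{\sigma(i)},x_{\sigma(j)})\neq 0$ by Lemma~\ref{lem:connected}, and therefore $q(w_{\sigma(i)},w_{\sigma(j)})\neq 0$ by Lemma~\ref{lem:pieces}.
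\end{proof}

This completes the proof of Theorem~\ref{thm:path}.

\begin{ex}
The passage to pieces cannot be skipped. Let $\gam$ be the path $1,2,3,4$, and let $w_1,\ldots,w_4$ be the rows of the invertible matrix $A$ below.
\[A=\begin{pmatrix}1&1&0&0\\1&1&0&1\\0&0&1&0\\0&1&0&1\end{pmatrix},\qquad
X=\begin{pmatrix}\mathbf{1}&1&0&0\\0&0&0&\mathbf{1}\\0&0&\mathbf{1}&0\\0&\mathbf{1}&0&0\end{pmatrix}.\]
The diagonal gives a nonzero term of $\det A$, and yet $q(w_1,w_2)=0$. Here the pieces of a row are its maximal runs of nonzero entries. Keeping one run in each row gives the invertible matrix $X$. The nonzero term of $\det X$, shown in bold, gives the ordering $w_1,w_4,w_3,w_2$, in which all consecutive products are nonzero.
\end{ex}

\section{From paths to cycles}

Since Proposition~\ref{prop:order} treats all the edges of $\gam$ at once, cycles require no new argument.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
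If $(V,W,q)$ is cyclic Hamiltonian, then ordering the standard basis gives a Hamiltonian cycle, by~\eqref{eq:standard}. Conversely, let $i_1,\ldots,i_n$ be a Hamiltonian cycle, let $w_1,\ldots,w_n$ be any basis of $V$, and take $\sigma$ from Proposition~\ref{prop:order}. Then cyclically consecutive members of the list $w_{\sigma(i_1)},\ldots,w_{\sigma(i_n)}$ have nonzero product.
\end{proof}

When $n=2$, our definition counts a single edge as a Hamiltonian cycle. The statement of Theorem~\ref{thm:cycle} requires this convention; a reader who insists that cycles have length at least three should exclude $n=2$.

\begin{rem}
The matrix statements of~\cite{FKK} are special cases of Proposition~\ref{prop:order}. The \emph{two--row graph} of $A\in\GL_n(F)$ joins two rows when they have a nonzero $2\times 2$ minor in a pair of consecutive columns. In the \emph{cyclic} two--row graph, columns $n$ and $1$ also count as consecutive. Taking $\gam$ to be the path $1,\ldots,n$, and the basis to be the rows of $A$, we see from Lemma~\ref{lem:cup} that the two--row graph has a Hamiltonian path. Taking $\gam$ to be the cycle $1,\ldots,n$ (a single edge if $n=2$), we see that the cyclic two--row graph has a Hamiltonian cycle for $n\geq 2$.
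\end{rem}

\section{A question}

The edges of $\gam$ are its cliques of size two, and larger cliques correspond to higher cup products. This suggests an extension of Proposition~\ref{prop:order} that we have not been able to decide.

\begin{quest}
Can every basis of $V$ be listed as $w_1,\ldots,w_n$ so that $w_{i_1}\smile\cdots\smile w_{i_r}\neq 0$ for every clique $\{i_1,\ldots,i_r\}$ of $\gam$?
\end{quest}

The direct analogue of Lemma~\ref{lem:connected} fails for three factors. Let $\gam$ be the triangle $\{1,2,3\}$ with the additional edge $\{3,4\}$. The vectors $x=(1,1,1,0)$, $y=(1,1,1,1)$ and $z=(0,0,1,0)$ are linearly independent, have connected supports, and satisfy $x(1)y(2)z(3)\neq 0$. However, $x\smile y\smile z=0$, because $x$ and $y$ agree on the only triangle.

\end{document}
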